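# The weighted Hardy–Rellich inequality from one multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassano, Cossetti and Fanelli proved a weighted Hardy–Rellich inequality for Laplacians whose angular part is replaced by any non-negative self-adjoint operator $\Lambda$ with discrete spectrum. We prove their theorem, for all dimensions and all power weights, by testing against $\Lambda\psi-a\,x\cdot\nabla\psi$ and applying the Cauchy–Schwarz inequality. On each angular mode, the test returns an exact multiple of the energy to be estimated. The proof uses no Hardy inequality, no Emden–Fowler or Fourier transform, no expansion of the squared operator and no optimization.

## 1. Introduction

### The theorem

Let $d\ge2$ and $\alpha\in\mathbb R$, and write $x=r\omega$ with $\omega\in\mathbb S^{d-1}$. Let $\Lambda$ be a non-negative self-adjoint operator in $L^2(\mathbb S^{d-1})$ with purely discrete spectrum. Let $(u_m)$ be an orthonormal basis with $\Lambda u_m=\lambda_mu_m$. Set

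$$
\mathcal L=-\partial_r^2-\frac{d-1}{r}\,\partial_r+\frac{\Lambda}{r^2},
\qquad
\mathcal D\psi=|\partial_r\psi|^2+\frac{|\Lambda^{1/2}\psi|^2}{r^2}.
$$

As in [4], $\operatorname{dom}\mathcal L$ consists of those $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ for which $\psi(r,\cdot)\in\operatorname{dom}\Lambda$ for all $r>0$ and $\mathcal L\psi\in L^2(\mathbb R^d)$. Functions are complex-valued. Put

$$
a=\frac{d-\alpha-4}{2},\qquad b=\frac{d+\alpha}{2},\qquad
c(\lambda)=\frac{(\lambda+ab)^2}{\lambda+a^2}\quad(\lambda\ge0),
$$

with the convention that $c(0)=b^2$ also when $a=0$.

**Theorem.** *Let $K=\min_m c(\lambda_m)$. For every $\psi\in\operatorname{dom}\mathcal L$,*

$$
\int_{\mathbb R^d}\frac{|\mathcal L\psi|^2}{|x|^{\alpha}}\,dx\ \ge\ K\int_{\mathbb R^d}\frac{\mathcal D\psi}{|x|^{\alpha+2}}\,dx. \tag{1}
$$

The minimum exists because $c(\lambda)\to\infty$ as $\lambda\to\infty$. Both integrals are finite because $\psi$ is supported in an annulus and $\Lambda\psi\in L^2(\mathbb R^d)$.

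This contains the main theorem of Cassano, Cossetti and Fanelli [4, Theorem 1.1], which is (1) with the constant

$$
C(d,\alpha)=
\begin{cases}
\displaystyle\min_m\frac{\big(4\lambda_m+(d+\alpha)(d-\alpha-4)\big)^2}{4\big(4\lambda_m+(d-\alpha-4)^2\big)}, & d-\alpha-4\ne0,\\[3mm]
\displaystyle\min\Big\{(d-2)^2,\ \min_{\lambda_m\ne0}\lambda_m\Big\}, & d-\alpha-4=0.
\end{cases}
$$

Indeed, if $a\neq0$, then $K=C(d,\alpha)$. If $a=0$, then $c(0)=(d-2)^2$ and $c(\lambda)=\lambda$ for $\lambda>0$, so $K\ge C(d,\alpha)$.

### Previous proofs

For $\mathcal L=-\Delta$ and $\alpha=0$, the sharp inequality is due to Tertikas and Zographopoulos [12] for $d\ge5$. The cases $d=3,4$ are due to Beckner [1] and to Ghoussoub and Moradifam [10]. Cazacu [5] gave a unified proof.

The proofs known to us that cover all weights first separate variables. They then treat the resulting one-dimensional problem in one of two ways.

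* **By Hardy inequalities.** The proof in [4], following [5], expands the square of the operator and splits the result using a parameter. It applies two weighted Hardy inequalities, solves for the parameter, and checks a sign condition. Gesztesy, Pang, Parmentier and Stanfill [9, Appendix A] treat the Laplacian using one-dimensional Hardy and Rellich inequalities.

* **By the Emden–Fowler transform.** The simplest earlier proof we know is that of Berchio and Caldiroli [2, Theorem 2.1], for the Laplacian on cones, which builds on [3]. They pass to a cylinder, expand both quadratic forms, and introduce a dilation parameter. They then prove that the quotient is monotone in this parameter by checking the sign of an auxiliary polynomial. One can instead take the Fourier transform on the cylinder, as Hamamoto and Takahashi [11] do for curl-free fields. One must then show that
$$
\frac{(\xi^2+\lambda+ab)^2+(b-a)^2\xi^2}{\xi^2+\lambda+a^2}
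$$
is smallest at $\xi=0$.

Both routes first compute the left side of (1), and then need a separate argument to compare the result with the right side.

### What is new

The contribution of this note is a proof that removes both of these steps. We keep the standard separation of variables [4, 7]. The rest is the identity (5) below, followed by Cauchy–Schwarz. The identity supplies the numerator of $c(\lambda)$, and Cauchy–Schwarz in $\mathbb C^2$ supplies the denominator. The signs of $a$, $b$ and $\lambda+ab$ play no role.

Testing against $\psi$ and $x\cdot\nabla\psi$ is the classical device of Rellich and Pohozaev. Related arguments for Hardy–Rellich inequalities, phrased as expansions of a square, appear in [6, 8, 9], and [9, Section 3] allows an angular term in the square. The Hardy–Rellich inequality obtained in this way in [9, Corollary 2.5] has the constant $b^2$ and a restricted range of parameters ($d\ge8$ when $\alpha=0$). The point here is that the particular combination $\Lambda\psi-a\,x\cdot\nabla\psi$ gives the sharp constant on every mode. We have not found this observation in the literature.

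## 2. Proof of the theorem

For functions on $(0,\infty)$, write

$$
\langle u,v\rangle=\operatorname{Re}\int_0^\infty u\,\bar v\;r^{2a-1}\,dr,\qquad \|u\|^2=\langle u,u\rangle .
$$

**Lemma.** *Let $\lambda\ge0$ and $f\in C_c^\infty(0,\infty)$. Put*

$$
g=rf',\qquad F=-rg'-(a+b)g+\lambda f,\qquad E=\|g\|^2+\lambda\|f\|^2 .
$$

*Then $\|F\|^2\ge c(\lambda)E$.*

*Proof.* For $u,v\in C_c^\infty(0,\infty)$, integrating $(r^{2a}u\bar v)'$ gives $\langle ru',v\rangle+\langle u,rv'\rangle=-2a\langle u,v\rangle$. For the pairs $(f,f)$, $(g,g)$ and $(g,f)$, this reads

$$
\langle g,f\rangle=-a\|f\|^2,\qquad
\langle rg',g\rangle=-a\|g\|^2,\qquad
\langle rg',f\rangle=2a^2\|f\|^2-\|g\|^2. \tag{2}
$$

Therefore

$$
\langle F,f\rangle=\|g\|^2+(\lambda+ab-a^2)\|f\|^2, \tag{3}
$$

$$
\langle F,g\rangle=-b\|g\|^2-a\lambda\|f\|^2, \tag{4}
$$

and so

$$
\boxed{\ \langle F,\ \lambda f-ag\rangle=(\lambda+ab)\,E.\ } \tag{5}
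$$

By Cauchy–Schwarz in $\mathbb C^2$,

$$
|\lambda f-ag|^2\le(\lambda+a^2)\big(\lambda|f|^2+|g|^2\big). \tag{6}
$$

Hence Cauchy–Schwarz in (5) gives

$$
(\lambda+ab)^2E^2\le\|F\|^2\,\|\lambda f-ag\|^2\le(\lambda+a^2)\,\|F\|^2E .
$$

This is the claim unless $\lambda=a=0$. In that case (4) reads $\langle F,g\rangle=-bE$, so $b^2E^2\le\|F\|^2E$, which is again the claim. ∎

*Proof of the Theorem.* Let $f_m(r)=\int_{\mathbb S^{d-1}}\psi(r\omega)\overline{u_m(\omega)}\,d\omega$. Differentiation under the integral sign shows that $f_m\in C_c^\infty(0,\infty)$. Define $g_m,F_m,E_m$ as in the Lemma, with $f=f_m$ and $\lambda=\lambda_m$.

Since $a+b=d-2$, we have

$$
r^2\mathcal L=-(r\partial_r)^2-(a+b)\,r\partial_r+\Lambda .
$$

As $\Lambda$ is self-adjoint, the $m$-th coefficients of $r^2\mathcal L\psi$, $r\partial_r\psi$ and $\Lambda^{1/2}\psi$ at radius $r$ are $F_m(r)$, $g_m(r)$ and $\sqrt{\lambda_m}f_m(r)$. Apply Parseval's identity for each $r$ and integrate against $r^{d-\alpha-5}dr=r^{2a-1}dr$. All terms are non-negative, so sums and integrals commute, and the Lemma gives

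$$
\int_{\mathbb R^d}\frac{|\mathcal L\psi|^2}{|x|^\alpha}\,dx=\sum_m\|F_m\|^2\ \ge\ K\sum_mE_m=K\int_{\mathbb R^d}\frac{\mathcal D\psi}{|x|^{\alpha+2}}\,dx. \tag{7}
$$

This proves (1). ∎

## 3. Complements

Nothing in this section is needed for the Theorem.

### The choice of multiplier

The multiplier $\lambda f-ag$ is the scalar product of $(\sqrt\lambda f,\,g)$ with $(\sqrt\lambda,\,-a)$. It is chosen so that (6) is an equality for the scale-invariant profile $f=r^{-a}$.

For example, take $\mathcal L=-\Delta$, $d=3$ and $\alpha=0$, so that $a=-\frac12$ and $b=\frac32$. On the mode $\lambda=2$, the identity (5) and the bound (6) become

$$
\langle F,\,2f+\tfrac12g\rangle=\tfrac54E,\qquad \|2f+\tfrac12g\|^2\le\tfrac94E .
$$

This gives the known constant $(\frac54)^2/\frac94=\frac{25}{36}$.

### Sharpness and non-attainment

The proof of (1) applies unchanged to products $f(r)u_m(\omega)$ with $f\in C_c^\infty(0,\infty)$. These belong to $\operatorname{dom}\mathcal L$ when $u_m$ is smooth. As in [4, Theorem 1.3], we admit them as test functions when discussing sharpness.

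**Proposition.** *The infimum of the quotient of the two integrals in (1), over nonzero products $f(r)u_m(\omega)$, equals $K$. Inequality (1) is strict for every such product and for every nonzero $\psi\in\operatorname{dom}\mathcal L$.*

*Proof.* We use the usual test functions (see [2, 3]). Choose $m$ with $c(\lambda_m)=K$ and put $\lambda=\lambda_m$. Fix a nonzero $\phi\in C_c^\infty(\mathbb R)$ and let $f(r)=r^{-a}\phi(\varepsilon\log r)$. The quotient for $fu_m$ is

$$
\frac{\|F\|^2}{E}=
\frac{\int_{\mathbb R}\big|(\lambda+ab)\phi-\varepsilon(b-a)\phi'-\varepsilon^2\phi''\big|^2\,dt}
{\int_{\mathbb R}\big(|\varepsilon\phi'-a\phi|^2+\lambda|\phi|^2\big)\,dt}.
$$

It tends to $c(\lambda)$ as $\varepsilon\downarrow0$. (If $\lambda=a=0$, first cancel $\varepsilon^2$.)

For strictness, by (7) it suffices to show that the Lemma is strict when $f\ne0$. Let $w$ be the multiplier used in its proof: $w=\lambda f-ag$, or $w=g$ if $\lambda=a=0$. Equality in the Lemma forces $|\langle F,w\rangle|=\|F\|\,\|w\|$. So some nontrivial linear combination of $F$ and $w$ vanishes identically. This is a nontrivial homogeneous Euler equation for $f$, of order at most two. Its only compactly supported solution on $(0,\infty)$ is $f=0$. ∎

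We have $K>C(d,\alpha)$ exactly when $a=0$ and $\min_m\lambda_m>(d-2)^2$. For instance, $d=2$, $\alpha=-2$ and $\Lambda=1-\partial_\theta^2$ give $K=1$ and $C(d,\alpha)=0$. In this exceptional case the optimality statement of [4, Theorem 1.3] must be read with $K$ in place of $C(d,\alpha)$. The formula for $K$ agrees with the one found for cones in [2].

### An arbitrary radial weight

Because (6) holds pointwise, the same proof gives more. Let $W$ be any positive continuous function of $r$. Using $|\langle F,w\rangle|\le\|WF\|\,\|w/W\|$ in the last step of the Lemma, we get

$$
\sqrt{c(\lambda)}\,E\le\|WF\|\,\big(\|g/W\|^2+\lambda\|f/W\|^2\big)^{1/2}.
$$

Summing over the modes and applying Cauchy–Schwarz to the sum gives, for all $\psi\in\operatorname{dom}\mathcal L$,

$$
K\left(\int_{\mathbb R^d}\frac{\mathcal D\psi}{|x|^{\alpha+2}}\,dx\right)^{2}
\le
\int_{\mathbb R^d}W(|x|)^{2}\,\frac{|\mathcal L\psi|^2}{|x|^{\alpha}}\,dx\ 
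\int_{\mathbb R^d}W(|x|)^{-2}\,\frac{\mathcal D\psi}{|x|^{\alpha+2}}\,dx .
$$

The Theorem is the case $W=1$.
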